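\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fviz}{f_{\mathrm{viz}}}
\newcommand{\Iviz}{I_{\mathrm{viz}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\variety}[1]{\mathcal{V}(#1)}
\numberwithin{equation}{section}

\title{Sum-of-Squares Certificates\\ for Cases of Vizing's Conjecture\\
using Interpolation in One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing's conjecture states that the domination number is supermultiplicative
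under the Cartesian product of graphs. Gaar, Krenn, Margulies and Wiegele
translated it into the existence of sum-of-squares certificates and constructed
certificates of low degree for two families of graph classes, using a calculus
of symmetric polynomials and computer algebra. We give short proofs of these
results that need neither. The certificates for the first family come from
interpolating the square root at $0,1,\dots,d$. This works for every $d$, as
they conjectured after treating $d\le 4$. The certificates for the second
family come from two quadratic Lagrange polynomials, and their verification
reduces to $\frac19+\frac89=1$.
\end{abstract}

\section{Introduction}

One way to prove a combinatorial inequality is to encode the objects as the
zeros of an ideal and to write the difference of the two sides as a sum of
squares modulo that ideal. Certificates of low degree are of special interest,
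since semidefinite programming can find them. Gaar, Krenn, Margulies and
Wiegele~\cite{GKMW19,GKMW} applied this method to Vizing's conjecture. To
graphs of orders $n_\cG$, $n_\cH$ and domination numbers $k_\cG$, $k_\cH$ they
attach an ideal $\Iviz$ and a linear polynomial $\fviz$. The main result
of~\cite{GKMW} has three parts.\footnote{In the numbering of the arXiv version,
which we use throughout, (A) is Corollary~3.11, (B) consists of
Theorems~5.11--5.13, 5.20 and~5.21, and (C) of Theorems~4.6 and~6.7.}
\begin{itemize}
\item[(A)] Vizing's conjecture is equivalent to $\fviz$ being a sum of squares
modulo $\Iviz$ for all values of the parameters.
\item[(B)] If $k_\cG=n_\cG$ and $k_\cH=n_\cH-d$ with $d\le4$, there is an
explicit sparse certificate of degree~$d$.
\item[(C)] If $k_\cG=n_\cG-1$ and $k_\cH=n_\cH-1$ with $n_\cH\in\{2,3\}$, there
is an explicit sparse certificate of degree~$2$.
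\end{itemize}
Vizing's inequality itself is easy for the graphs in (B) and (C), so the
content lies in the degree and the form of the certificates. In~\cite{GKMW}
these are verified by expanding the squares in elementary symmetric
polynomials, reducing the products by rules derived for the purpose, and
comparing coefficients. For $d=3$ and $d=4$ the resulting quadratic systems are
solved by computer.

We observe that all these certificates are built from univariate polynomials in
the numbers $t_g$ of dominating vertices in the fibers $\{g\}\times V(H)$. It
is therefore enough to evaluate these polynomials at a few integers, and no
square is ever expanded. We recover the certificates of~\cite{GKMW} in this
way, and the restriction $d\le4$ disappears, which proves
\cite[Conjecture~5.16]{GKMW}. The proofs are self-contained.

Section~\ref{sec:background} fixes notation, discusses earlier work and proves
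two standard lemmas. Section~\ref{sec:model} describes the model and proves~(A).
Parts (B) and (C) are Theorems~\ref{thm:B} and~\ref{thm:C}.
Sections~\ref{sec:coefficients} and~\ref{sec:larger} contain by-products on which
nothing else depends: a formula for the coefficients in~(B), and a certificate
of degree~$3$ for the classes in~(C) with $n_\cH$ arbitrary.
Section~\ref{sec:conclusions} records what remains open.

\section{Background and Definitions}\label{sec:background}

\subsection{Notions from Graph Theory}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if every vertex
outside $D$ has a neighbor in $D$, and $\gamma(G)$ is the least size of such a
set. The \emph{Cartesian product} $G\Box H$ has the vertices $gh$ with
$g\in V(G)$ and $h\in V(H)$. Two of them are adjacent if they agree in one
coordinate and are adjacent in the other. Vizing's conjecture~\cite{Vizing}
asserts that $\gamma(G\Box H)\ge\gamma(G)\gamma(H)$ for all $G$ and~$H$.

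\subsection{Historical Notes}

For the combinatorial work on the conjecture see the survey~\cite{survey}, and
\cite{Steiner} for recent progress on its approximate form. The sum-of-squares
approach was continued by Gaar and Siebenhofer~\cite{GS}, who treat
$k_\cG=k_\cH=1$, again by calculating with elementary symmetric polynomials.
We know of no earlier proof of (B) or (C) by a method other than that
of~\cite{GKMW19,GKMW}.

Interpolating the square root of a function that takes few values is a known
device. We take it from the work of Gouveia, Parrilo and Thomas on theta
bodies~\cite[Remark~4.3]{GPT}. Interpolation also occurs
in~\cite[Lemma~2.8]{GKMW}, but there it runs over all points of the variety and
gives large degrees. Two graph-theoretic facts that we use appear
in~\cite{GKMW} as informal motivation for algebraic lemmas: if $G$ is edgeless
then each fiber is dominated from within, and a graph with
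$\gamma(G)=|V(G)|-1$ has only one edge. What is added here is the choice of the
fiber sums as the variables of interpolation, together with the argument of
Section~\ref{sec:C} for a fiber that contains too few dominating vertices.

\subsection{Boolean Ideals and Sums-of-Squares}

We call an ideal $I\subseteq\R[z_1,\dots,z_m]$ \emph{boolean} if it contains
$z_i^2-z_i$ for every~$i$. Its variety $\variety{I}$, the set of common zeros
of its elements, then lies in $\{0,1\}^m$. We write $f\equiv f'$ for
$f-f'\in I$. If $f\equiv\sum_i s_i^2$ with $\deg s_i\le\ell$ for all $i$, then
$f$ is \emph{$\ell$-sos modulo~$I$}, and the $s_i$ are an \emph{$\ell$-sos
certificate} of~$f$.

\begin{lemma}\label{lem:pointwise}
Let $I$ be boolean. Two polynomials that agree on $\variety{I}$ are congruent
modulo~$I$.
\end{lemma}

\begin{proof}
For $a\in\{0,1\}^m$ let $\delta_a=\prod_{a_i=1}z_i\prod_{a_i=0}(1-z_i)$, so that
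$\sum_a\delta_a=1$. Since $z_i\delta_a\equiv a_i\delta_a$, we have
$q\delta_a\equiv q(a)\delta_a$ for every polynomial~$q$. If
$a\notin\variety{I}$, taking $q\in I$ with $q(a)\ne0$ shows that
$\delta_a\equiv0$. Hence every polynomial $f$ satisfies
$f\equiv\sum_{a\in\variety{I}}f(a)\delta_a$.
\end{proof}

For $d\ge0$ let $p_d$ be a univariate polynomial of degree at most $d$ with
\begin{equation}\label{eq:pd}
p_d(j)=\pm\sqrt{j}\qquad\text{for $j=0,1,\dots,d$.}
\end{equation}
Lagrange interpolation gives one such polynomial for each choice of signs, and
any of them will do. As $p_d(j)^2=j$, Lemma~\ref{lem:pointwise} has the
following immediate consequence, which is the device of~\cite{GPT}.

\begin{lemma}\label{lem:sqrt}
If $I$ is boolean and the values of $f$ on $\variety{I}$ lie in
$\{0,1,\dots,d\}$, then $f\equiv p_d(f)^2$.\qed
\end{lemma}

\section{The Sum-of-Squares Model of Vizing's Conjecture}\label{sec:model}

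We recall the model of~\cite{GKMW}. Fix a set $V(\cG)$ of size $n_\cG$ and a
subset $D_\cG$ of size $k_\cG\ge1$. The class $\cG$ consists of the graphs on
$V(\cG)$ in which $D_\cG$ is a minimum dominating set. The class $\cH$ is
defined in the same way. There is a variable $e_{gg'}$ for each two-element
subset $\{g,g'\}$ of $V(\cG)$, a variable $e_{hh'}$ for each such subset of
$V(\cH)$, and a variable $x_{gh}$ for each $g\in V(\cG)$ and $h\in V(\cH)$.

\begin{definition}
The ideal $\Iviz$ is generated by $z^2-z$ for all variables $z$, by
\begin{align}
&\prod_{g'\in D_\cG}(1-e_{gg'})
 &&\text{for $g\in V(\cG)\setminus D_\cG$,}\label{eq:dom}\\
&\prod_{g'\in V(\cG)\setminus S}\ \sum_{g\in S}e_{gg'}
 &&\text{for $S\subseteq V(\cG)$ with $|S|=k_\cG-1$,}\label{eq:min}
\end{align}
by the corresponding polynomials for $\cH$, and by
\begin{equation}\label{eq:product}
(1-x_{gh})\prod_{g'\ne g}(1-e_{gg'}x_{g'h})\prod_{h'\ne h}(1-e_{hh'}x_{gh'})
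\qquad\text{for $g\in V(\cG)$, $h\in V(\cH)$.}
\end{equation}
The fiber sums $t_g$ and the polynomial $\fviz$ are
\[
t_g=\sum_{h\in V(\cH)}x_{gh}\qquad\text{and}\qquad
\fviz=\sum_{g\in V(\cG)}t_g-k_\cG k_\cH.
\]
\end{definition}

A $0/1$-assignment of the variables describes two graphs $G$, $H$ and a set
$D=\{gh: x_{gh}=1\}$. The polynomials~\eqref{eq:dom} vanish exactly when
$D_\cG$ dominates $G$. The polynomials~\eqref{eq:min} vanish exactly when no
set of size $k_\cG-1$ does, that is, when $\gamma(G)\ge k_\cG$. The
polynomial~\eqref{eq:product} vanishes exactly when $gh$ or one of its
neighbors lies in~$D$. Thus the points of $\variety{\Iviz}$ are the triples
$(G,H,D)$ with $G\in\cG$, $H\in\cH$ and $D$ dominating $G\Box H$. At such a
point $t_g$ counts the elements of $D$ in the fiber $\{g\}\times V(\cH)$, and
$\fviz$ has the value $|D|-k_\cG k_\cH$.

From now on all congruences are modulo the boolean ideal $\Iviz$. Once a point
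has been fixed, we use the same symbol for a polynomial and its value.

\begin{theorem}\label{thm:A}
Vizing's conjecture holds if and only if, for all $1\le k_\cG\le n_\cG$ and
$1\le k_\cH\le n_\cH$, the polynomial $\fviz$ is $\ell$-sos modulo $\Iviz$ for
some~$\ell$.
\end{theorem}

\begin{proof}
If the conjecture holds, the values of $\fviz$ on the variety lie in
$\{0,\dots,\ell\}$ for $\ell=n_\cG n_\cH-k_\cG k_\cH$, and Lemma~\ref{lem:sqrt}
gives $\fviz\equiv p_\ell(\fviz)^2$. Conversely, any two graphs belong, after
relabeling, to some classes $\cG$ and $\cH$. Evaluating a certificate at
$(G,H,D)$ gives $|D|\ge\gamma(G)\gamma(H)$ for every dominating set~$D$ of
$G\Box H$.
\end{proof}

\section{Exact Certificates for \texorpdfstring{$k_\cG=n_\cG$ and
$k_\cH=n_\cH-d$}{kG=nG and kH=nH-d}}\label{sec:B}

\subsection{Certificates for Every \texorpdfstring{$d$}{d}}

As in~\cite{GKMW}, let $\sigma_{g,i}$ be the elementary symmetric polynomial of
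degree $i$ in the variables $x_{gh}$, $h\in V(\cH)$. The following theorem
contains (B) and \cite[Conjecture~5.16]{GKMW}.

\begin{theorem}\label{thm:B}
Let $k_\cG=n_\cG\ge1$ and $k_\cH=n_\cH-d\ge1$ with $d\ge0$. Then the polynomials
\[
s_g=p_d(t_g-k_\cH)\qquad\text{for $g\in V(\cG)$}
\]
are a $d$-sos certificate of $\fviz$. Moreover,
$s_g\equiv\sum_{i=0}^d\alpha_i\sigma_{g,i}$ with real numbers $\alpha_i$ that
depend neither on $g$ nor on $n_\cG$.
\end{theorem}

\begin{proof}
Let $(G,H,D)$ be a point of the variety. The graph $G$ has no edge, since
otherwise the vertices other than one end of that edge would dominate it. So
$G\Box H$ is the disjoint union of its fibers, each a copy of $H$, and
$k_\cH\le t_g\le n_\cH$ for every~$g$. Lemma~\ref{lem:sqrt} therefore applies to
each $t_g-k_\cH$ and gives
\[
\fviz=\sum_{g\in V(\cG)}(t_g-k_\cH)\equiv\sum_{g\in V(\cG)}s_g^2.
\]
For the last assertion write $p_d(T-k_\cH)=\sum_{i=0}^d\alpha_i\binom{T}{i}$
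in the binomial basis. The polynomials $\binom{t_g}{i}$ and $\sigma_{g,i}$
agree at all $0/1$-points, so they are congruent by Lemma~\ref{lem:pointwise}.
\end{proof}

\subsection{The Coefficients of the Certificates}\label{sec:coefficients}

Interpolation also yields all certificates of this form explicitly.

\begin{proposition}\label{prop:all}
In the setting of Theorem~\ref{thm:B}, there are exactly $2^d$ real vectors
$(\alpha_0,\dots,\alpha_d)$ for which the polynomials
$\sum_i\alpha_i\sigma_{g,i}$, $g\in V(\cG)$, are a certificate of $\fviz$. They
are given by
\begin{equation}\label{eq:alpha}
\alpha_i=\sum_{m=i}^d\binom{-k_\cH}{m-i}c_m,\qquad
c_m=\sum_{j=1}^m(-1)^{m-j}\binom mj\varepsilon_j\sqrt j,
\end{equation}
where $\varepsilon_1,\dots,\varepsilon_d\in\{+1,-1\}$.
\end{proposition}

\begin{proof}
Put $P(T)=\sum_i\alpha_i\binom Ti$. Let $G$ be edgeless, and let $H\in\cH$ be
obtained by joining one vertex of $D_\cH$ to all vertices outside $D_\cH$. For
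$0\le j\le d$ take $D=V(\cG)\times S$ with $D_\cH\subseteq S\subseteq V(\cH)$
and $|S|=k_\cH+j$. At this point a certificate gives
$n_\cG P(k_\cH+j)^2=n_\cG j$. Hence $P(T)=p_d(T-k_\cH)$ for one of the $2^d$
polynomials in~\eqref{eq:pd}, and each of these works by Theorem~\ref{thm:B}.
If $p_d(j)=\varepsilon_j\sqrt j$, Newton's interpolation formula reads
$p_d(T)=\sum_{m=0}^d c_m\binom Tm$. Now~\eqref{eq:alpha} follows from
Vandermonde's identity
$\binom{T-k_\cH}{m}=\sum_{i=0}^m\binom{-k_\cH}{m-i}\binom Ti$.
\end{proof}

\begin{remark}
The certificates displayed in~\cite{GKMW} for $d=1,2,3,4$ are those with the
signs $(+)$, $(-,+)$, $(+,-,+)$ and $(-,+,-,-)$, respectively.

Remark~5.22 of~\cite{GKMW} asks whether a certain formula for $\alpha_d$
persists beyond $d=4$, and whether there are $2^d$ solutions corresponding to
signs of square roots. The count is right, but the formula has to be replaced
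by $\alpha_d=\sum_{j=1}^d\pm\binom dj\sqrt j$. Indeed, for $d=5$ the proposed
coefficient of $\sqrt3$ is $9$, whereas it must be $\pm10$, because
$1,\sqrt2,\sqrt3,\sqrt5$ are linearly independent over~$\Q$.
\end{remark}

\section{Exact Certificates for \texorpdfstring{$k_\cG=n_\cG-1$ and
$k_\cH=n_\cH-1$}{kG=nG-1 and kH=nH-1}}\label{sec:C}

Throughout this section $k_\cG=n_\cG-1\ge1$ and $k_\cH=n_\cH-1\ge1$. We
abbreviate $n=n_\cH$ and $k=k_\cH$.

\subsection{An Auxiliary Result}

A fiber may now contain fewer than $k$ dominating vertices. For small $n$ this
can happen only once.

\begin{lemma}\label{lem:one}
Let $(G,H,D)$ be a point of $\variety{\Iviz}$. Then $G$ and $H$ have exactly one
edge each. If $n\le3$, then $t_g\in\{k,n\}$ for all but at most one~$g$.
\end{lemma}

\begin{proof}
The graph $G$ has an edge because $\gamma(G)<n_\cG$. If it had two, we could
choose from each an end not lying on the other, and the remaining $n_\cG-2$
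vertices would dominate~$G$. The same applies to~$H$.

Let $\{a,b\}$ be the edge of $G$. The fiber over any other vertex $g$ is a copy
of $H$ with no edges leaving it, so $t_g\ge k$. The fibers over $a$ and $b$
together form $n-1$ components of $G\Box H$, namely a $4$-cycle and $n-2$
single edges. Thus $t_a+t_b\ge2+(n-2)=n$. For $n\le3$ this exceeds
$2(k-1)=2n-4$, so $t_a\ge k$ or $t_b\ge k$.
\end{proof}

\subsection{Certificates for \texorpdfstring{$n_\cH\in\{2,3\}$}{nH=2 or nH=3}}

Consider the following two Lagrange polynomials for the nodes $0$, $k$, $n$:
\[
\varphi(T)=\frac{T(T-k)}{n},\qquad \psi(T)=\frac{(T-k)(T-n)}{kn}.
\]
At these nodes $\varphi$ takes the values $0,0,1$ and $\psi$ takes the values
$1,0,0$.

\begin{theorem}\label{thm:C}
For $n\in\{2,3\}$ the polynomials
\[
s_0=\sqrt k\,\biggl(1-\sum_{g\in V(\cG)}\psi(t_g)\biggr)
\qquad\text{and}\qquad s_g=\varphi(t_g)\quad\text{for $g\in V(\cG)$}
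\]
are a $2$-sos certificate of $\fviz$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:key}
\varphi(T)^2+k\bigl(1-\psi(T)\bigr)^2=T\qquad\text{for $T\in\{0,1,\dots,n\}$.}
\end{equation}
This is clear at the three nodes. The only other case is $n=3$ and $T=1$, where
$\varphi(1)=-\frac13$ and $\psi(1)=\frac13$, so that \eqref{eq:key} says
$\frac19+\frac89=1$.

Fix a point of the variety. By Lemma~\ref{lem:one} there is a vertex $a$ such
that $t_g\in\{k,n\}$ for all $g\ne a$. For these $g$ we have $\psi(t_g)=0$ and
$s_g^2=t_g-k$. Hence $s_0=\sqrt k\,(1-\psi(t_a))$, and \eqref{eq:key} gives
$s_a^2+s_0^2=t_a$. Altogether
\[
s_0^2+\sum_{g\in V(\cG)}s_g^2=t_a+\sum_{g\ne a}(t_g-k)
=\sum_{g\in V(\cG)}t_g-(n_\cG-1)k=\fviz.
\]
As the point was arbitrary, Lemma~\ref{lem:pointwise} completes the proof.
\end{proof}

\begin{remark}
Since $t_g=\sigma_{g,1}$ and $t_g^2\equiv\sigma_{g,1}+2\sigma_{g,2}$, we have
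\[
\varphi(t_g)\equiv\frac{2\sigma_{g,2}-(k-1)\sigma_{g,1}}{n},\qquad
\psi(t_g)\equiv1-\frac{2\sigma_{g,1}}{n}+\frac{2\sigma_{g,2}}{kn}.
\]
So, up to signs, these are the certificates found in~\cite{GKMW} for $n=2$ and
$n=3$. In particular they need only the monomials $1$, $x_{gh}$ and
$x_{gh}x_{gh'}$.
\end{remark}

\begin{remark}
The degree bounds in Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} hold over
every subfield of $\R$ if more squares are allowed. The proof of
Lemma~\ref{lem:pointwise} is unchanged. In Lemma~\ref{lem:sqrt} replace $p_d^2$
by $\sum_{j=1}^d jL_j^2$, where $L_0,\dots,L_d\in\Q[T]$ are the Lagrange
polynomials for the nodes $0,\dots,d$, and read $jL_j^2$ as a sum of $j$
squares. Likewise $s_0^2$ is a sum of $k$ squares of rational polynomials.
\end{remark}

\subsection{Certificates for \texorpdfstring{$n_\cH\ge4$}{nH at least 4}}
\label{sec:larger}

No certificate for $n\ge4$ is obtained in~\cite[Section~6.3]{GKMW}. At the cost
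of one more degree, the edge variables reduce this case to $n=2$.

\begin{corollary}\label{cor:cubic}
Let $n\ge2$ and put $u_h=\sum_{g\in V(\cG)}x_{gh}$. The polynomials
\begin{align*}
s_0&=1-\sum_{g\in V(\cG)}\ \sum_{\{h,h'\}\subseteq V(\cH)}
      e_{hh'}(1-x_{gh})(1-x_{gh'}),\\
s_g&=\sum_{\{h,h'\}\subseteq V(\cH)}e_{hh'}x_{gh}x_{gh'}
      &&\text{for $g\in V(\cG)$,}\\
r_h&=\Bigl(1-\sum_{h'\ne h}e_{hh'}\Bigr)(u_h-k_\cG)
      &&\text{for $h\in V(\cH)$}
\end{align*}
are a $3$-sos certificate of $\fviz$.
\end{corollary}

\begin{proof}
Fix a point $(G,H,D)$ and let $\{v,w\}$ be the edge of $H$. Then $G\Box H$ is
the disjoint union of a copy of $G\Box K_2$ over $\{v,w\}$ and of $n-2$ copies
of~$G$. In the case $n=2$ of Theorem~\ref{thm:C} we have $\varphi(x+y)=xy$ and
$\psi(x+y)=(1-x)(1-y)$ for $x,y\in\{0,1\}$. Applied to $G\Box K_2$, that theorem
therefore gives $s_0^2+\sum_gs_g^2=u_v+u_w-k_\cG$. We have $r_v=r_w=0$. For
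every other $h$ we have $u_h\in\{k_\cG,k_\cG+1\}$ and so $r_h^2=u_h-k_\cG$. The
sum of all the squares is $|D|-(n-1)k_\cG=\fviz$, and
Lemma~\ref{lem:pointwise} applies.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

\subsection{Conclusions}

The certificates of~\cite{GKMW} rest on one piece of combinatorial information:
every fiber, or every fiber but one, contains at least $k_\cH$ dominating
vertices. Interpolation in the fiber sums turns this into a sum of squares. It
also accounts for the square roots and the $2^d$ solutions that were observed
by computer.

\subsection{Future Work}

Like~\cite{GKMW}, we obtain no new case of Vizing's inequality, and we have not
shown that the degrees above are minimal. In particular we do not know whether
degree $2$ suffices in Corollary~\ref{cor:cubic}. The numerical evidence
in~\cite[Example~6.8]{GKMW} suggests that it does for $n_\cG=n_\cH=4$.

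\end{document}
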